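\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
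\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Fast erasure decoding of AG codes]{Erasure decoding of algebraic geometry codes with almost linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several families of algebraic geometry codes can be encoded in quasi-linear time, but the published decoders for those that exceed the Gilbert--Varshamov bound take at least quadratic time. We give a deterministic algorithm that corrects arbitrary erasures, up to the designed distance minus $o(N)$, in almost linear time after precomputation. For every square $q\ge 9$ we construct curves on which all codes of length $N$ are decoded in time $N\,2^{O(\sqrt{\log N})}$. Their relative distance from the Singleton bound is at most $\frac{3}{2\sqrt q}+O(\frac1q)$, and they exceed the Gilbert--Varshamov bound for every square $q\ge169$. For Hermitian and norm-trace codes in fixed characteristic the running time is $N(\log N)^{O(1)}$.

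The main idea is to compute an erasure locator by a fast Fourier transform on divisors. In an elementary abelian extension, a large multiple of the erasure divisor is a sum of divisors of small subfields. We solve the problem in those subfields and multiply the solutions along a tree. At each node the Cartier operator divides both the prescribed and the unwanted zeros by the characteristic. A sequence of auxiliary functions lets us apply this operator to functions of very large degree without writing them down.
\end{abstract}

\section{Introduction}
Over a fixed field $\F_q$ of square order, long algebraic geometry (AG) codes come within $O(1/\sqrt q)$ of the Singleton bound \cite{TVZ82,GS95}. Random codes only come within $\Theta(1/\log q)$. A basic question is whether codes this good can be encoded and decoded about as quickly as Reed--Solomon codes. Much is now known about encoding. This paper treats decoding from erasures.

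Let $E/\F_q$ be a function field of genus $g$, let $\cP$ be a set of $N$ rational places, and let $G$ be a divisor with support disjoint from $\cP$ and $0\le\deg G<N$. The code
\[C(\cP,G)=\{(f(P))_{P\in\cP}: f\in\cL(G)\}\]
has dimension at least $\deg G+1-g$ and minimum distance at least the designed distance $N-\deg G$. If the coordinates in a set $Z\subset\cP$ are erased, the classical decoder has two steps.
\begin{itemize}
\item[(i)] Step 1: find an \emph{erasure locator}, that is, a function $\Lambda$ of small degree that vanishes on $Z$.
\item[(ii)] Step 2: interpolate $\Lambda f$, whose values are now all known, and divide by $\Lambda$.
\end{itemize}
For Reed--Solomon codes, Step 1 is a product of linear factors. In genus $g$, a function with one prescribed zero typically has $g$ further zeros, so the analogous product is far too large. Known decoders solve a linear system instead, and this is their bottleneck.

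\subsection{Related work}
Beelen, Rosenkilde and Solomatov \cite{BRS21} gave quasi-linear encoders for codes on certain plane curves. Li, Liu, Ma, Wan and Xing \cite{LLMWX24} reached $O(N\log N)$ operations by descending along a tower of Galois extensions. Their curves include Artin--Schreier plane curves and the Hermitian tower, and the alphabet grows with the length.

Over a fixed alphabet, Narayanan and Weidner \cite{NW19} constructed codes beyond the Gilbert--Varshamov (GV) bound for squares $q\ge19^2$. These are encoded in time about $N^{\omega/2}$ and decoded in expected time about $N^{1+\omega/2}$, where $\omega$ is the exponent of matrix multiplication. Couveignes and Gasnier \cite{CG24} used unramified abelian covers to obtain codes beyond the GV bound over large fields, with quasi-linear encoding and quasi-quadratic decoding.

The general decoders of \cite{BRS22,BN25} use $\Ot(\mu^{\omega-1}(N+g))$ operations, where $\mu$ is at least the gonality. For Hermitian codes this is $\Ot(N^{(\omega+2)/3})$, as in \cite{NB15}, so the exponent is at least $4/3$. For asymptotically good curves $\mu=\Omega(N)$. Quasi-linear time has been reached on special curves for burst errors \cite{LLMWX25} and for very few errors \cite{Li26}. All these decoders handle errors, but we know of no faster published method for a linear number of arbitrary erasures.

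Expander codes can be decoded from erasures in linear time within $\eta$ of the Singleton bound \cite{AL96,GI05}. Their alphabets have size at least exponential in $1/\eta$.

\subsection{Our results and comparisons}
The characteristic $p$ is fixed throughout. Time means bit operations on a random access machine, and all decoders are deterministic. They use tables that are computed once for the code and do not depend on the erasure pattern. For the explicit curves below, and divisors $G$ of polynomial height, the tables can be built in polynomial time.

Our principal result concerns a fixed alphabet.

\begin{Maintheorem}\label{main:good}
Fix a prime power $\kappa\ge3$, let $q=\kappa^2$, and put
\[\gamma_q=\frac{(\kappa+1)(3\kappa+2)}{2\kappa(\kappa^2-2)}=\frac{3}{2\sqrt q}+O\Big(\frac1q\Big).\]
There is an explicit sequence of function fields $E/\F_q$, with sets $\cP$ of $N\to\infty$ rational places and $g(E)\le(\gamma_q+o(1))N$, with the following properties.
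\begin{enumerate}[{\rm(i)}]
\item Every code $C(\cP,G)$ can be decoded from any set of at most $N-\deg G-N/\log N$ erasures in time $N\,2^{O(\sqrt{\log N})}$. The rate and relative distance of these codes satisfy $R+\delta\ge1-\gamma_q-o(1)$. If $q\ge169$, this exceeds the GV bound on an interval of rates.
\item For every $0<R<1-2\gamma_q$ there are subcodes of rate $R+o(1)$ that are encoded systematically, and recovered from any $(R+2\gamma_q+o(1))N$ of their coordinates, in time $N\,2^{O(\sqrt{\log N})}$.
\end{enumerate}
\end{Maintheorem}

\begin{remark}
Part (i) lowers the exponent of decoding from $2$ to $1+o(1)$ for erasures. Part (ii) gives erasure codes within $\eta$ of the Singleton bound, with almost linear encoding and decoding, over an alphabet of size $O(\eta^{-2})$. This is the same order as for the Tsfasman--Vl\u{a}du\c{t}--Zink codes. Example~\ref{ex:polylog} gives decoding time $N(\log N)^{O(1)}$ beyond the GV bound, over larger fixed fields.
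\end{remark}

The second result covers the Artin--Schreier plane curves for which \cite{LLMWX24} gives fast encoders.

\begin{Maintheorem}\label{main:plane}
Let $V\subset\F_q$ be a nonzero additive subgroup, and let $u\in\F_q[x]$ have degree $d$ prime to $p$. Suppose that $n+1\ge2$ values of $x$ in $\F_q$ split completely on the curve $\prod_{v\in V}(y-v)=u(x)$, and let $\cP$ consist of the $N=n|V|$ places above $n$ of them. For $0<\eps<1$, every code $C(\cP,G)$ can be decoded from any set of at most $N-\deg G-\eps N$ erasures in time $\Ot\big((1+d/n)^2N/\eps\big)$. For Hermitian and norm-trace curves, with all values of $x$ available, this is $\Ot(N/\eps)$.
\end{Maintheorem}

Here $\Ot$ hides powers of the logarithms of $q$ and of the other parameters. Both results come from one algorithm, which applies to any elementary abelian $p$-extension.

\begin{Maintheorem}\label{main:general}
Let $E/F$ be a Galois extension of function fields over $\F_q$ with group $(\ZZ/p)^r$ of order $m>1$. Suppose that $n+1\ge2$ rational places of $F$ split completely, and let $\cP$ consist of the $N=mn$ places above $n$ of them. For $0<\eps<1$, every code $C(\cP,G)$ can be decoded from any set of at most $N-\deg G-\eps N$ erasures in time
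\[m\cdot\big((n+g(E)/m)\,\eps^{-1}\log(qm)\big)^{O(1)}.\]
\end{Maintheorem}

\begin{remark}
We do not obtain a fast decoder for errors at unknown positions. Nor do we reach the Tsfasman--Vl\u{a}du\c{t}--Zink bound itself, whose defect $1/(\sqrt q-1)$ is smaller than $\gamma_q$ by a factor of about $3/2$. Both problems are left open.
\end{remark}

\subsection{Our techniques}
Regard $Z$ as a divisor and decompose it under the characters of $\Gal(E/F)$. Apart from its average over the group, $mZ$ is a sum of divisors of the subfields of degree $p$ over $F$. Locators in these subfields are cheap. Their product locates $mZ$ rather than $Z$, however, and it carries the unwanted zeros of all the factors. Even writing it down would take quadratic time.

We therefore multiply only $p$ factors at a time, and then apply a form $\Psi$ of the Cartier operator. This operator acts as an approximate $p$-th root: it divides a lower bound on the divisor of a function by $p$, at a fixed additive cost. Thus the unwanted zeros stay under control.

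The intermediate functions still have very large degree, and we store only short power series for them. Each use of $\Psi$ loses a factor $p$ in precision. To recover it, we keep a function $s_j$ for each of the divisors $D,-D/p,D/p^2,\dots$. The product $s_js_{j+1}^p$ has small degree, so its series can be extended by interpolation. Then
\[\Psi(s_j)=\Psi(s_js_{j+1}^p)/s_{j+1}\]
gives $\Psi(s_j)$ at full precision.

For Main Theorem~\ref{main:good} we also need nearly optimal curves whose abelian group has order $N^{1-o(1)}$. We start from a Drinfeld modular curve of level $T^{\ell+1}$, whose genus is $2^{O(\ell)}$. Hermitian forms in its torsion points give $\Omega(\ell^2)$ independent Artin--Schreier covers in which most of the supersingular points split.

Several ingredients have predecessors. Decomposition over subfields underlies \cite{KR89} and the norm-relation algorithms of \cite{BFHP22}. Our sequences $(s_j)$ are related to the compact representations of \cite{BTW95}. Cartier operators are used to compute coefficients of algebraic series in \cite{BCCD19}. Fast evaluation in Galois covers is the theme of \cite{CG24,LLMWX24}, and the modular curves go back to Drinfeld; see \cite{Elk01}. To our knowledge, the reduction of locators by the Cartier operator and the covers of Section~\ref{sec:good} are new.

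\subsection{Organization of the paper}
Section 2 collects standard facts. Section 3 gives the decoder in terms of two subroutines on small fields. Section 4 supplies the subroutines and proves Main Theorems~\ref{main:general} and~\ref{main:plane}. Section 5 treats Hermitian and norm-trace codes. Section 6 constructs the asymptotically good curves and proves Main Theorem~\ref{main:good}.

\section{Preliminary}
\subsection{Function fields}
We write $k=\F_q$ and refer to \cite{Sti09} for background. A divisor of a subfield is identified with its conorm in a larger field; degrees are taken in the field where the divisor was introduced. We allow rational coefficients in inequalities between divisors.

We use the Riemann--Roch theorem in the following form. Suppose that the distinct rational places $P_i$ avoid the support of $D$, and that $\deg D\ge2g-1+\sum e_i$. Then $\cL(D)$ contains a function with any prescribed first $e_i$ Taylor coefficients at each $P_i$.

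\subsection{Artin--Schreier extensions}\label{sec:as}
Let $\cV\subset F$ be an $\F_p$-space of dimension $r$ in which every nonzero element has a pole of order prime to $p$. Adjoining the roots of $Y^p-Y=v$ for $v\in\cV$ gives a Galois extension $E/F$ with group $(\ZZ/p)^r$ and full constant field $k$. A rational place $Q$ splits completely if every $v\in\cV$ is regular at $Q$ and satisfies $\Tr_{k/\F_p}v(Q)=0$.

The conductor exponent of $Y^p-Y=v$ is $0$ where $v$ is regular, and at most $c+1$ where $v$ has a pole of order $c$ \cite[Proposition 3.7.8]{Sti09}. Suppose that all subextensions of degree $p$ of an elementary abelian $p$-extension have conductor exponent at most $c$ at some place. By the conductor--discriminant formula \cite[Chapter VI]{Ser79}, the different exponent above that place is at most $c$ times the ramification index. This also holds for complete fields. In particular, if a divisor $\mathfrak f$ bounds all the conductors, then
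\begin{equation}\label{eq:cond}
2g(E)-2\le[E:F]\,(2g(F)-2+\deg\mathfrak f).
\end{equation}

\subsection{The Cartier operator}
Let $\xi$ be a separating element of $E$. Every $f\in E$ is uniquely of the form $\sum_{i=0}^{p-1}\xi^if_i^p$. Define $\Psi(f)=f_0$. This operator preserves every subfield containing $k(\xi)$, and
\begin{equation}\label{eq:semi}\Psi(fh^p)=\Psi(f)\,h.\end{equation}
At a rational place with local parameter $\xi$, it sends $\sum c_j\xi^j$ to $\sum c_{pj}^{1/p}\xi^j$.

The Cartier operator maps $f\,d\xi/\xi$ to $\Psi(f)\,d\xi/\xi$. For any local parameter $t$, it maps $\sum c_jt^j\,dt/t$ to $\sum c_{pj}^{1/p}t^j\,dt/t$. Comparing the two descriptions at a place $P$ gives
\begin{equation}\label{eq:cartier}
\nu_P(\Psi f)\ge\frac{\nu_P(f)}p-\Big(1-\frac1p\Big)\big(\nu_P(d\xi/\xi)+1\big).
\end{equation}

\subsection{Fast arithmetic}
Products, divisions, Taylor shifts, extended greatest common divisors and Chinese remaindering of polynomials take quasi-linear time \cite{GG13}. If $\Delta$ is an elementary abelian $p$-group, a product in $(k[t]/t^j)[\Delta]$ takes time $\Ot(j|\Delta|)$. Indeed, one can lift the coefficients to polynomials over $\ZZ$, convolve by the fast Fourier transform of $\Delta$ over $\ZZ[e^{2\pi i/p}]$, and reduce. All integers that occur have logarithmic length.

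\section{Erasure decoding of algebraic geometry codes}
In this section $E/F$ is an extension of function fields with full constant field $k$ and the following properties.

\bigskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{center}\textbf{Three properties of the extension $E/F$ (P3)}\end{center}
\begin{itemize}
\item[(i)] $E/F$ is Galois with group $\Gamma\cong(\ZZ/p)^r$ of order $m>1$.
\item[(ii)] The distinct rational places $Q_0,Q_1,\dots,Q_n$ of $F$ split completely, and $n\ge1$.
\item[(iii)] There are a local parameter $\xi\in F$ at $Q_0$ and an effective divisor $A$ of $F$, of degree $a$ and with support avoiding all $Q_i$, such that
\[a\ge n+1+2g(E)/m\qquad\text{and}\qquad\ddiv_E(d\xi/\xi)\le A.\]
\end{itemize}
\end{minipage}}
\bigskip

Let $\cP$ be the set of places above $Q_1,\dots,Q_n$, so that $N=mn$. Put
\[\Sigma=Q_1+\dots+Q_n,\qquad B=A+\Sigma,\qquad b=a+n.\]
Fix local parameters $t_i\in F$ at $Q_i$, with $t_0=\xi$, and a place $P_i$ of $E$ above each $Q_i$. For $F\subset K\subset E$, the \emph{expansion at $Q_i$} of $f\in K$ is the tuple of its Laurent series in $t_i$ at the $[K:F]$ places above $Q_i$.

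We assume two subroutines on small fields. They are constructed in Section 4.
\begin{itemize}
\item[(S1)] Let $c,c'\ge0$. A function $f\in\cL_F(cA+c'\Sigma)$ is given modulo $t_i^{\rho_i}$ for $0\le i\le n$, where $\rho_0\ge0$, $\rho_i\ge-c'$ and $\sum\rho_i>ca$. The last inequality makes $f$ unique. Compute $f$ modulo $t_i^{\rho_i'}$ for given integers $\rho'_i$. The \emph{size} of this problem is $b+ca+c'n+\sum(|\rho_i|+|\rho_i'|)$. Let $T_1(S)$ bound the time for size $O(S)$.
\item[(S2)] Let $K\subset E$ have degree $p$ over $F$. An integral divisor $D$ of $K$ is given, supported above $\Sigma$, with $0\le\deg D\le pn$ and coefficients in $[-H,H]$. Compute modulo $\xi^\rho$ the expansion at $Q_0$ of some $s\in K$ that has no zero or pole above $Q_0$ and satisfies $\ddiv s\ge D-\sigma_0A$. Here $\sigma_0=\sigma_0(H)$ is a positive integer. Let $T_2(H,\rho)$ bound the time.
\end{itemize}

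Given $0<\eps<1$, choose a power $M$ of $p$ and integers $\sigma_0,\sigma,\rho$ such that
\begin{equation}\label{eq:param}
\sigma_0=\sigma_0(Mm),\qquad\sigma=r(\sigma_0+2r),\qquad M\eps n>(\sigma+3)b,\qquad\rho=2p^2Mb.
\end{equation}
Note that $M>\sigma+3$.

\subsection{Interpolation in the intermediate fields}
We first extend (S1) from $F$ to every intermediate field.

\begin{lemma}\label{lem:transfer}
Let $F\subset K\subset E$ and $f\in\cL_K(cA+c'\Sigma)$. Suppose that the expansions of $f$ are given modulo $t_i^{\rho_i}$, where $\rho_0\ge0$, $\rho_i\ge-c'$ and
\[\rho_0+\rho_1+\dots+\rho_n>(c+1)a.\]
Then they can be computed modulo $t_i^{\rho_i'}$ in time $[K:F]\cdot\Ot(S+T_1(S))$, where $S$ is the size defined in {\rm(S1)}.
\end{lemma}

\begin{proof}
Since $ma\ge2g(E)+m(n+1)$, there is $\theta\in\cL_E(A)$ that equals $1$ at $P_0,\dots,P_n$ and $0$ at the other places above $Q_0,\dots,Q_n$. Put $\theta_K=\Tr_{E/K}\theta$ and $\Delta=\Gal(K/F)$. Write $(h)_i$ for the Laurent series of $h$ at $P_i$. The expansion of $f$ at $Q_i$ is the same datum as
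\[[f]_i=\sum_{\tau\in\Delta}(\tau f)_i\,\tau\in k((t_i))[\Delta].\]
The element $\Theta_i=\sum_\tau(\tau\theta_K)_i\,\tau^{-1}$ of $k[[t_i]][\Delta]$ is congruent to $1$ modulo $t_i$, so it is a unit. We store $\Theta_i$ and its inverse to the required precision.

For $\tau\in\Delta$ put $f_\tau=\Tr_{K/F}(\theta_K\cdot\tau f)$. This function lies in $\cL_F((c+1)A+c'\Sigma)$. Expanding the trace gives
\[\sum_{\tau\in\Delta}(f_\tau)_i\,\tau=\Theta_i\,[f]_i.\]
Multiplication by $\Theta_i$ therefore yields every $f_\tau$ modulo $t_i^{\rho_i}$. Apply (S1) to each $f_\tau$, and multiply by $\Theta_i^{-1}$.
\end{proof}

\subsection{Ladders}
\begin{definition}
Let $D$ be a divisor with rational coefficients supported on $\cP$. A \emph{ladder} for $D$ in $K$, of length $J$ and slack $\lambda$, is a sequence $s_0,\dots,s_J$ of elements of $K$ that have no zero or pole above $Q_0$ and satisfy
\[\ddiv s_j\ge(-p)^{-j}D-\lambda B\qquad(0\le j\le J).\]
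We store a ladder only through its expansions at $Q_0$ modulo $\xi^\rho$.
\end{definition}

The termwise product of ladders is a ladder for the sum of their divisors, and the slacks add. The next lemma reduces the slack again. Its running time does not depend on the size of $D$.

\begin{lemma}\label{lem:root}
Let $(s_0,\dots,s_J)$ be a ladder for $D$ in $K$, with $J\ge1$ and integer slack $\lambda\le p\sigma$. Then $(\Psi s_0,\dots,\Psi s_{J-1})$ is a ladder for $D/p$ in $K$ of slack $\lambda/p+2$. It can be computed in time $J\,[K:F]\cdot\Ot(\rho+T_1(\rho))$.
\end{lemma}

\begin{proof}
At a place $P$ above $Q_0$ we have $(\Psi s_j)(P)=s_j(P)^{1/p}\ne0$. Now let $P$ be any place of $E$, and write $B_P$ for the coefficient of $P$ in $B$. If $B_P>0$, then (P3)(iii) gives $\nu_P(d\xi/\xi)+1\le2B_P$. By \eqref{eq:cartier},
\[\nu_P(\Psi s_j)\ge\nu_P(s_j)/p-2B_P.\]
If $B_P=0$, then $\nu_P(s_j)\ge0$ and $\nu_P(d\xi/\xi)\le0$. So \eqref{eq:cartier} gives $\nu_P(\Psi s_j)>-1$, and hence $\nu_P(\Psi s_j)\ge0$. This proves the first assertion.

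For the computation put $f=s_js_{j+1}^p$ and $c=(p+1)\lambda$. The multiples of $D$ cancel, so $f\in\cL_K(cB)$. We know $f$ at $Q_0$ modulo $\xi^\rho$. By \eqref{eq:param},
\[\rho>\big((p+1)p\sigma+1\big)b\ge(c+1)a+cn.\]
Lemma~\ref{lem:transfer}, with $c'=c$, $\rho_0=\rho$ and $\rho_i=-c$ for $i\ge1$, gives $f$ modulo $\xi^{p\rho}$. From this we read off $\Psi f$ modulo $\xi^\rho$. By \eqref{eq:semi}, division by the unit $s_{j+1}$ gives $\Psi s_j$ modulo $\xi^\rho$.
\end{proof}

\subsection{Computing the locator}
The group $\widehat\Gamma$ of complex characters of $\Gamma$ is an $\F_p$-space. For a subspace $U$, let $E_U$ be the fixed field of $U^\perp\subset\Gamma$, so that $[E_U:F]=|U|$. Let $\pi_U$ denote averaging over $U^\perp$. It is the sum of the projections onto the characters in $U$. We identify the erasure set $Z\subset\cP$ with the sum of its places. Then $\pi_UZ$ is a divisor of $E_U$ with $n|U|$ coefficients in $[0,1]$.

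Fix a flag $0=W_0\subset W_1\subset\dots\subset W_r=\widehat\Gamma$ with $\dim W_i=i$. A \emph{node of level $i$} is a pair $(i,U)$ with $U\supset W_i$ and $\dim U=i+1$. For $i\ge1$, its \emph{children} are the nodes $(i-1,U')$ with $U'\subset U$ and $U'\ne W_i$. The plane $U/W_{i-1}$ contains $p+1$ lines, so there are $p$ children, and the sets $U'\setminus W_{i-1}$ partition $U\setminus W_i$. Hence
\begin{equation}\label{eq:split}
\pi_U-\pi_{W_i}=\sum_{(i-1,U')\text{ child}}(\pi_{U'}-\pi_{W_{i-1}}).
\end{equation}
A child determines its parent by $U=U'+W_i$. The nodes thus form $r$ trees, with roots $(i,W_{i+1})$ for $0\le i<r$.

\bigskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Algorithm 1.} $\mathrm{Ladder}(i,U,h)$.

\smallskip
\textbf{Input:} a node $(i,U)$, a positive integer $h$ with $hp^i\le Mm$, and $\pi_UZ$.

\textbf{Output:} a ladder in $E_U$ for $h(\pi_U-\pi_{W_i})Z$, of length $r-i$ and slack $\sigma_0+2i$.
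\begin{enumerate}[1.]
\item If $i=0$, then for $0\le j\le r$ round up the coefficients of $(-p)^{-j}h(\pi_U-\pi_{W_0})Z$ and apply (S2). Return the resulting $r+1$ functions.
\item Otherwise, for each child $(i-1,U')$, obtain $\pi_{U'}Z$ from $\pi_UZ$ by averaging and call $\mathrm{Ladder}(i-1,U',ph)$.
\item Multiply the $p$ ladders termwise in $E_U$, apply Lemma~\ref{lem:root}, and return the result.
\end{enumerate}
\end{minipage}}
\bigskip

Put $T=\rho+T_1(\rho)+T_2(Mm,\rho)$.

\begin{proposition}\label{prop:locator}
Given $Z\subset\cP$, one can compute in time $\Ot(mT)$ the expansion at $Q_0$, modulo $\xi^\rho$, of a function $\Lambda\in E$ that has no zero or pole above $Q_0$ and satisfies
\begin{equation}\label{eq:locator}
\ddiv\Lambda\ge M(Z-\pi_{W_0}Z)-\sigma B.
\end{equation}
\end{proposition}

\begin{proof}
We check Algorithm 1 by induction on $i$. In step 1, the divisor before rounding has degree $0$ and coefficients of absolute value at most $Mm$. Rounding its $pn$ coefficients gives a valid input for (S2).

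In step 3, by \eqref{eq:split}, the product is a ladder for $ph(\pi_U-\pi_{W_i})Z$. It has length $r-i+1$ and slack $p(\sigma_0+2i-2)\le p\sigma$. Lemma~\ref{lem:root} gives the stated output.

Call $\mathrm{Ladder}(i,W_{i+1},M)$ for $0\le i<r$, and let $\Lambda$ be the product of the initial terms of the $r$ outputs. The divisors telescope to $M(Z-\pi_{W_0}Z)$, and the slacks add up to at most $\sigma$.

There are at most $p^{r-i}$ nodes of level $i$, each with a field of degree $p^{i+1}$ over $F$. Every level therefore costs $\Ot(mT)$, and there are $r=O(\log m)$ levels.
\end{proof}

\subsection{The decoder}
The locator \eqref{eq:locator} still has more unwanted zeros than the code has redundancy. We overcome this by decoding $f^M$, because in characteristic $p$ one value of $f$ determines $M$ Taylor coefficients of $f^M$.

\begin{theorem}\label{thm:decode}
Assume {\rm(P3)} and \eqref{eq:param}. Every code $C(\cP,G)$ can be decoded from any erasure set $Z$ with $|Z|\le N-\deg G-\eps N$ in time $\Ot(mT)$.
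\end{theorem}

\begin{proof}
We may assume that the support of $G$ avoids the places above $Q_0$. Indeed, by weak approximation we can add to $G$ the divisor of a suitable function equal to $1$ on $\cP$, and this does not change the code.

Put $c=\lceil M\deg G/(ma)\rceil+1$. The divisor $cA-MG$ has degree at least $ma$ on $E$. So there is $\Lambda_G\in\cL_E(cA-MG)$ equal to $1$ at every place above $Q_0,\dots,Q_n$. We store its expansions at $Q_1,\dots,Q_n$ modulo $t_i^M$. For the unknown $f\in\cL(G)$ we have $\Lambda_Gf^M\in\cL_E(cA)$, and
\begin{equation}\label{eq:c}(c+1)a\le M\deg G/m+3a.\end{equation}

Let $z_i$ be the number of erasures above $Q_i$, and put $c_i=\lceil Mz_i/m\rceil+\sigma\le M+\sigma$. Compute $\Lambda$ by Proposition~\ref{prop:locator}. For $P$ above $Q_i$ with $i\ge1$, inequality \eqref{eq:locator} gives
\[\nu_P(\Lambda)\ge-c_i,\qquad\text{and}\qquad\nu_P(\Lambda)\ge M-c_i\ \text{ if }P\in Z.\]
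Thus $\Lambda\in\cL_E(\sigma A+(M+\sigma)\Sigma)$. Since $\rho>(M+\sigma+1)b$, Lemma~\ref{lem:transfer} gives the expansion of $\Lambda$ at each $Q_i$ modulo $t_i^{M-c_i}$.

Now consider
\[\Phi=\Lambda\Lambda_Gf^M\in\cL_E\big((\sigma+c)A+(M+\sigma)\Sigma\big).\]
Let $P\in\cP$ lie above $Q_i$. If $P\notin Z$, then $f^M\equiv f(P)^M\bmod t_i^M$, so we can compute $\Phi$ modulo $t_i^{M-c_i}$ at $P$. If $P\in Z$, then $\Phi$ is zero to that precision. By \eqref{eq:c} and \eqref{eq:param},
\begin{align*}
\sum_{i=1}^n(M-c_i)-(\sigma+c+1)a
&\ge\frac Mm\big(N-|Z|-\deg G\big)-(\sigma+1)n-(\sigma+3)a\\
&\ge M\eps n-(\sigma+3)b>0.
\end{align*}
Lemma~\ref{lem:transfer}, with $\rho_0=0$, therefore gives $\Phi$ at $Q_0$ modulo $\xi^\rho$. Dividing by $\Lambda$, we obtain $\Lambda_Gf^M$ to the same precision.

Finally $(c+1)a\le Mn+3a<\rho$. A last use of Lemma~\ref{lem:transfer} gives the values of $\Lambda_Gf^M$ on $\cP$. These are the elements $f(P)^M$, and their $M$-th roots in $k$ form the codeword. All three interpolation problems have size $O(\rho)$.
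\end{proof}

For Main Theorem~\ref{main:good}(ii) we record a simple encoder, in the spirit of \cite{CG24}.

\begin{lemma}\label{lem:encode}
Let $G$ be invariant under $\Gamma$, and let $1\le j\le n$ satisfy $jm\le\deg G-2g(E)+1$. Then $C(\cP,G)$ has a subcode of dimension $jm$ that is encoded systematically in time $\Ot(mn^2)$.
\end{lemma}

\begin{proof}
For $1\le i\le j$ choose $f_i\in\cL(G)$ that equals $1$ at $P_i$ and $0$ at all other places above $Q_1,\dots,Q_j$. Encode $(c_{i,\tau})$ by evaluating $\sum_{i,\tau}c_{i,\tau}\,\tau f_i$ on $\cP$. The message appears above $Q_1,\dots,Q_j$. With the values of the $f_i$ stored, the evaluation takes $jn$ products in $k[\Gamma]$.
\end{proof}

\section{Instantiations}
\subsection{An arbitrary base field}
When $F$ is small, linear algebra and stored tables suffice for both subroutines.

\begin{lemma}\label{lem:A}
If {\rm(P3)(i)} and {\rm(P3)(ii)} hold, then {\rm(P3)(iii)} holds with $a=O(n+g(E)/m)$.
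\end{lemma}

\begin{proof}
The Hurwitz formula gives $g(F)\le1+g(E)/m$ and $\deg\Diff(E/F)\le2g(E)+2m$. There is a place $R$ of $F$ of degree $l=4g(F)+2n+3$ \cite[Corollary 5.2.10]{Sti09}. Choose $\xi\in\cL_F(R)$ with a simple zero at every $Q_i$. The differential $d\xi/\xi$ has only simple poles, of total degree at most $2l$, and these include the $Q_i$. Its zero divisor $A_1$ on $F$ therefore avoids the $Q_i$ and has degree at most $2g(F)+2l$.

Let $A_2$ be the least divisor of $F$ with $\Diff(E/F)\le A_2$. At a ramified place the different exponent is at least half the ramification index. Hence $\deg A_2\le2\deg\Diff(E/F)/m$. Take $A=A_1+A_2+jR$, with $j\ge0$ minimal such that $a\ge n+1+2g(E)/m$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:general}]
Choose $A$ by Lemma~\ref{lem:A}. For (S1), store the expansions of a basis of each space $\cL_F(cA+c'\Sigma)$ that can occur, and use Gaussian elimination. Then $T_1(S)=(S\log q)^{O(1)}$.

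For (S2), let $K\subset E$ have degree $p$ over $F$. By the Hurwitz formula,
\[(2g(K)-2)/p\le(2g(E)-2)/m<a-n-1,\]
so $pa-pn\ge2g(K)-1+p$. Fix a place $P'$ of $K$ above $Q_1$, and consider the spaces
\[\cL_K\big(A\pm2^j(P-P')\big)\quad(P\text{ above }\Sigma,\ 1\le2^j\le H),\qquad\cL_K(A-eP')\quad(0\le e\le pn).\]
Each contains a function equal to $1$ at the $p$ places above $Q_0$. Store the expansion of one such function for each space. Given $D=\sum d_PP$, write
\[D=\sum d_P(P-P')+(\deg D)P',\]
expand each $|d_P|$ in binary, and multiply the corresponding stored functions. This solves (S2) with $\sigma_0=1+pn\lceil\log_2(H+1)\rceil$ and $T_2=\Ot(\sigma_0\rho)$.

Since $\sigma_0$ grows only logarithmically with $H$, condition \eqref{eq:param} can be met with $M=(br/\eps)^{O(1)}$. Now apply Theorem~\ref{thm:decode}.
\end{proof}

\begin{remark}
Apart from field and group data, the tables consist of expansions of functions in the Riemann--Roch spaces specified above. If the fields and $G$ have descriptions of polynomial size, the tables can be built in time polynomial in $mb/\eps$ and $\log q$, for instance by the method of \cite{Hes02}.
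\end{remark}

\subsection{Artin--Schreier plane curves}
Here $n$ may be a power of $N$, so we need quasi-linear versions of the subroutines.

\begin{proof}[Proof of Main Theorem~\ref{main:plane}]
Let $F=k(x)$, $E=F(y)$ and $m=|V|$. Let $Q_i$ be the zero of $t_i=x-x_i$, where $x_0,\dots,x_n$ are the split values. Only the pole $Q_\infty$ of $x$ ramifies, it is totally ramified, and $2g(E)=(m-1)(d-1)$ \cite[Proposition 3.7.10]{Sti09}. The only possible zero of $d\xi/\xi$ lies above $Q_\infty$ and has order $2g(E)-2+m\le md$. So (P3) holds with $A=(n+d+1)Q_\infty$.

In (S1), the function $f\prod_{i\ge1}t_i^{c'}$ is a polynomial of degree at most $ca+c'n$. Chinese remaindering and Taylor shifts give $T_1(S)=\Ot(S)$.

We turn to (S2). A subfield of degree $p$ has the form $K=k(x,z)$ with $z^p-z=\beta u(x)$ and $\beta\in k^*$. Its genus $g'$ satisfies $2g'\le pd$. The ring $\mathcal O=k[x,z]$ consists of the functions regular away from the unique infinite place. Below, ``order'' means pole order at that place.

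We represent a fractional ideal $J$ by a $k[x]$-basis, that is, by a $p\times p$ matrix. Products of ideals are computed by Hermite reduction. The inverse of $J$ is the product of its other conjugates divided by its norm. A \emph{reduced basis}, whose orders are distinct modulo $p$, is obtained by row reduction with weights on the columns. Since $p$ is fixed, all these operations take time quasi-linear in the degrees of the entries \cite{Ale05,GG13}. The elements of a reduced basis have the least orders in their classes modulo $p$. By Riemann--Roch, one of them has order at most $\deg J+g'$, and all have order at most $\deg J+2g'+p$.

Put $D^+=D+H\Sigma\ge0$, and let $I_j$ be the ideal of the divisor $\lfloor D^+/2^j\rfloor$. For large $j$ we have $I_j=\mathcal O$. For decreasing $j$ we compute a factorization $I_j=\beta_jJ_j$ with $J_j\subset\mathcal O$ and $\deg J_j\le g'$. Of $\beta_j$ we keep only $\rho$ significant terms of the Laurent series at each place above $Q_0$.

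To pass from $j+1$ to $j$, let $J'$ be $J_{j+1}^2$ times the prime ideals whose coefficient in $D^+$ has $j$-th binary digit $1$. These primes are multiplied in a balanced tree, and $\deg J'=O(b)$. Take a nonzero $\eta\in J'^{-1}$ of order at most $g'-\deg J'$, and put
\[J_j=\eta J',\qquad\beta_j=\beta_{j+1}^2/\eta.\]
Each step costs $\Ot(b+\rho)$.

At the end, for each $P$ above $Q_0$, multiply $J_0$ by the other $p-1$ primes above $Q_0$. A reduced basis of this ideal contains an element $\zeta_P$ with $\nu_P(\zeta_P)=\nu_P(J_0)$. The sum $\zeta=\sum_P\zeta_P$ lies in $J_0$ and has the same valuation as $J_0$ at every place above $Q_0$. Its order is at most $\deg J_0+2g'+2p$. Therefore
\[s=\beta_0\zeta\prod_{i\ge1}t_i^{-H}\]
has no zero or pole above $Q_0$, and $\ddiv s\ge D$ at all finite places. Its order is at most $\deg D+2g'+2p\le2pa$. This solves (S2) with $\sigma_0=2$ and $T_2=\Ot((b+\rho)\log(2H))$.

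We can now take $M=O(r^2b/(\eps n))$ in \eqref{eq:param}. Theorem~\ref{thm:decode} gives time $\Ot(mb^2/(\eps n))$, and $b=2n+d+1$. The last assertion of the theorem is checked in the next section.
\end{proof}

\section{Examples for codes from plane curves}
\begin{example}[Hermitian curves]
Let $q=\kappa^2$ and $y^\kappa+y=x^{\kappa+1}$. All $q$ values of $x$ split, so $m=\kappa$, $n=q-1$ and $d=\kappa+1\le n$. The decoding time is $\Ot(N/\eps)$.

The usual one-point code of length $\kappa^3$ also uses the $\kappa$ places above $Q_0$. We treat these as erased. Their values are recovered too, since the decoder finds $\Lambda_Gf^M$ at $Q_0$. Consequently, for every fixed $c>0$, a Hermitian code of length $N=\kappa^3$ and designed distance $d^*$ is decoded from any $d^*-N/\log^cN$ erasures in time $N(\log N)^{O(1)}$.
\end{example}

\begin{example}[Norm-trace curves]
Let $q=\kappa^j$ with $j\ge2$, and consider
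\[y^{\kappa^{j-1}}+\dots+y^\kappa+y=x^{(q-1)/(\kappa-1)}.\]
Again all values of $x$ split, and $d\le q-1=n$. The time is $\Ot(N/\eps)$. The same holds for the quotients of these curves by proper subgroups of the translations of $y$.
\end{example}

\section{Asymptotically good codes from non-plane curves}\label{sec:good}
Fix $q=\kappa^2$ with $\kappa\ge3$, and let $\bar k$ be an algebraic closure of $k$. For a series $\bu=\sum u_iT^i$ we write $\bu^{(\kappa)}=\sum u_i^\kappa T^i$, and similarly $\bu^{(q)}$.

\subsection{The base field}
Put $h=(x^q-x)/x^\kappa$ and consider
\begin{equation}\label{eq:u}
\bu^{(q)}-h\,\bu^{(\kappa)}=(1-T)\bu,\qquad u_0=x.
\end{equation}
This says that $u_i+hu_i^\kappa-u_i^q=u_{i-1}$, with $u_{-1}=0$. Thus the $u_i$ are $T$-power torsion points of a Drinfeld module of rank two. We shall not need the theory of Drinfeld modules.

Extend the absolute value at the pole of $x$ to an algebraic closure of $k(x)$. We choose the roots successively so that
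\begin{equation}\label{eq:size}
|u_i|=|x|^{e_i},\qquad e_i=-\kappa+(\kappa+1)\kappa^{-i}.
\end{equation}
The Newton polygon allows this. For $i\ge1$ we have $-\kappa<e_i<1$, so at this absolute value $hu_i^\kappa$ dominates $u_i$ and $u_i^q$, and $|hu_i^\kappa|=|u_{i-1}|$.

Choose $\ba\in\bar k[[T]]$ with constant term $1$ and $\ba^{(q)}=(1-T)\ba$. The series $\bb=\ba^{(\kappa)}/\ba^{(q)}$ satisfies $\bb^{(q)}=\bb$, so it lies in $k[[T]]$. The twisted series $\bw=\bu/\ba=\sum w_iT^i$ satisfies
\begin{equation}\label{eq:w}
\bw^{(q)}-\bw=h\,\bb\,\bw^{(\kappa)},\qquad w_0=x.
\end{equation}
For $\ell\ge1$ put $F=k(w_0,\dots,w_\ell)$ and $\mu=[F:k(x)]$. Then $\bar kF=\bar k(u_0,\dots,u_\ell)$. By \eqref{eq:size} and \eqref{eq:w}, we have $\kappa^\ell\le\mu\le q^\ell$.

\begin{lemma}\label{lem:base}
The field $F$ has the following properties.
\begin{enumerate}[{\rm(i)}]
\item Away from $x=0$ and $x=\infty$, the $w_i$ are regular and $F/k(x)$ is unramified. The places $x=\alpha$ with $\alpha\in k^*$ split completely. In particular, $k$ is the full constant field of $F$.
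\item We have $|w_i|\le|x|$ at every pole of $x$, and $|w_i|\le|x|^{-1/\kappa}$ at every zero of $x$.
\item The products $w_iw_j^\kappa$ with $0\le i,j\le\ell$ span a $k$-space of dimension at least $\ell(\ell+1)/2$.
\item We have $2g(F)-2\le2(\kappa+1)\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:w}, $w_i$ is a root of a monic polynomial over $k[h,w_0,\dots,w_{i-1}]$ with derivative $-1$. Where $h$ vanishes, this polynomial reduces to $Y^q-Y$.

(ii) In both cases the stated bound is $|h|^{1/(q-\kappa)}>1$, and it holds for $w_0$. If $w_i$ were the first element to violate it, then $w_i^q$ would strictly dominate all other terms of its equation.

(iii) The $\bar k$-span of these products contains every $u_iu_j^\kappa$. By \eqref{eq:size}, the absolute value of $u_iu_j^\kappa$ determines $\kappa^{-i}+\kappa^{1-j}$. These numbers are distinct for $0\le i<j\le\ell$.

(iv) We work over $\bar k$. Let $\cK$ be the completion of $\bar k(x)$ at $x=0$ or $x=\infty$, and embed the $u_i$ in its algebraic closure in any way over $\bar k(x)$. We shall show that $\cK(u_0,\dots,u_\ell)$ lies in an elementary abelian $p$-extension whose conductor exponents are at most $\kappa+2$.

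There is $v\in\cK$ with $0<|v|<1$ and $v^q-hv^\kappa=v$. At $x=0$ take $v=x$. At $x=\infty$ substitute $v=x^{-\kappa}\zeta$. The equation reduces to $\zeta^{\kappa-1}=-1$, so Hensel's lemma gives a root with $|v|=|x|^{-\kappa}$.

A series $\bv=v\by$ solves the first equation in \eqref{eq:u} exactly when
\[v^{q-1}\big(\by^{(q)}-\by^{(\kappa)}\big)+\by^{(\kappa)}=(1-T)\by.\]
Modulo $v^{q-1}$, this has a solution in $\bar k[[T]]$ with constant term $1$. The equation for each new coefficient has derivative $-1$. Hensel's lemma therefore gives an exact solution $\by\in\cK[[T]]$ with constant term $1$, whose coefficients are congruent modulo $v^{q-1}$ to elements of $\bar k$.

Put $\bc=\bu^{(\kappa)}\bv-\bu\bv^{(\kappa)}$. Equation~\eqref{eq:u} gives $\bc^{(\kappa)}=-(1-T)\bc$, and so $\bc\in\bar k[[T]]$. The series $\bz=\bu/\bv=\sum z_iT^i$ satisfies
\[\bz^{(\kappa)}-\bz=v^{-(\kappa+1)}\,\frac{\bc}{\by\,\by^{(\kappa)}}.\]
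Since $q-1\ge\kappa+1$, each $z_i^\kappa-z_i$ is a constant multiple of $v^{-(\kappa+1)}$ plus an integral element of $\cK$. Thus $\cK(z_0,\dots,z_\ell)$ is an elementary abelian $p$-extension, and it contains $u_0,\dots,u_\ell$. Its subextensions of degree $p$ are given by equations
\[Y^p-Y=c\,v^{-(\kappa+1)}+(\text{an integral element}),\qquad c\in\bar k.\]

At $x=0$ the right side has a pole of order at most $\kappa+1$, as required. At $x=\infty$, the element $z_0=x/v$ lies in $\cK$ and has a pole of order $\kappa+1$. Moreover $z_0^\kappa-z_0$ is a nonzero constant times $v^{-(\kappa+1)}$. So $cv^{-(\kappa+1)}=c'(z_0^\kappa-z_0)$ for some $c'\in\bar k$. Modulo elements of the form $Y^p-Y$ with $Y\in\cK$, this equals $(c'^{1/\kappa}-c')z_0$. The conductor exponent is again at most $\kappa+2$.

By Subsection~\ref{sec:as}, each of the two places contributes at most $(\kappa+2)\mu$ to the degree of the different of $F/k(x)$. The Hurwitz formula gives $2g(F)-2\le-2\mu+2(\kappa+2)\mu$.
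\end{proof}

\subsection{A large abelian cover}
Let $\cH\subset F$ be the $\F_p$-space of functions
\[\varphi=\sum_{0\le i,j\le\ell}c_{ij}\,w_iw_j^\kappa,\qquad c_{ij}\in k,\quad c_{ji}=-c_{ij}^\kappa.\]
Such matrices span all matrices over $k$. By Lemma~\ref{lem:base}(iii), $\dim_{\F_p}\cH\ge\ell(\ell+1)/2$. At a place $Q$ with $x(Q)\in k^*$, all $w_i(Q)$ lie in $k$, and therefore
\begin{equation}\label{eq:trace}\varphi(Q)^\kappa=-\varphi(Q).\end{equation}

By Lemma~\ref{lem:base}(ii), a nonzero $\varphi\in\cH$ has degree at most $(\kappa+1)(1+1/\kappa)\mu<(\kappa+3)\mu$. Choose $\kappa+3$ elements of $k^*$, which is possible since $\kappa\ge3$. Evaluation at the $(\kappa+3)\mu$ places above them is injective on $\cH$. So for one of these elements $\alpha$, evaluation at the places above $x=\alpha$ has rank
\[r\ge\frac{\ell(\ell+1)}{2(\kappa+3)}\]
over $\F_p$. Let $\cH'\subset\cH$ be a subspace of dimension $r$ on which this evaluation is injective. Define
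\[E=F\Big(y_\varphi:\ y_\varphi^p-y_\varphi=\frac{\varphi}{(x-\alpha)^{\kappa+1}},\ \ \varphi\in\cH'\Big).\]

\begin{proposition}\label{prop:cover}
The extension $E/F$ is Galois with group $(\ZZ/p)^r$ and full constant field $k$. The $(q-2)\mu$ rational places of $F$ above $k^*\setminus\{\alpha\}$ split completely. With $m=p^r$,
\[2g(E)-2\le m\mu\,\frac{(\kappa+1)(3\kappa+2)}{\kappa}.\]
\end{proposition}

\begin{proof}
For $\varphi\ne0$, the function $\varphi/(x-\alpha)^{\kappa+1}$ has a pole of order exactly $\kappa+1$ at some place above $\alpha$. This gives the first assertion. At a place above $k^*\setminus\{\alpha\}$, the denominator takes a value in $\F_\kappa^*$. By \eqref{eq:trace}, the quotient has trace zero to $\F_\kappa$, so the place splits.

It remains to bound the conductors. The places above $\alpha$ contribute at most $(\kappa+2)\mu$. By Lemma~\ref{lem:base}(ii), the functions $\varphi/(x-\alpha)^{\kappa+1}$ are regular at the poles of $x$. At a zero of $x$ of order $e$, each $w_i$ has a pole of order at most $\lfloor e/\kappa\rfloor$. The conductor exponent there is thus at most $(\kappa+2)\lfloor e/\kappa\rfloor$, and these places contribute at most $(\kappa+2)\mu/\kappa$. There are no other poles. By \eqref{eq:cond} and Lemma~\ref{lem:base}(iv),
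\[2g(E)-2\le m\mu\Big(2(\kappa+1)+\frac{(\kappa+1)(\kappa+2)}\kappa\Big).\qedhere\]
\end{proof}

\subsection{Parameters and complexity}
\begin{proof}[Proof of Main Theorem~\ref{main:good}]
Label the split places of Proposition~\ref{prop:cover} as $Q_0,\dots,Q_n$. Then $n=(q-2)\mu-1$ and $N=mn$. As $\ell\to\infty$ we have $\mu\to\infty$, and so $g(E)\le(\gamma_q+o(1))N$. Since $\log N\ge r\log p=\Omega(\ell^2)$,
\[n+g(E)/m=O(\mu)=2^{O(\ell)}=2^{O(\sqrt{\log N})}.\]
Main Theorem~\ref{main:general} with $\eps=1/\log N$ gives the decoder in (i). The bound on $R+\delta$ follows from Riemann--Roch. Every degree is available, by taking $G$ to be a multiple of $P_0$.

Let $H_q$ be the $q$-ary entropy function. The maximum of $H_q(\delta)-\delta$ is $\log_q(2-1/q)$, attained at $\delta=(q-1)/(2q-1)$. The codes therefore exceed the GV bound on an interval when $\gamma_q<\log_q(2-1/q)$. For $\kappa=13$ the left side is less than $0.133$ and the right side is greater than $0.134$. After multiplication by $\kappa$, the left side decreases and the right side increases with $\kappa$. So the inequality holds for all $\kappa\ge13$.

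For (ii), put $j=\lfloor Rn\rfloor$ and let $G$ be the conorm of $(j+\lceil2g(E)/m\rceil)Q_0$. Then $\deg G\le(R+2\gamma_q+o(1))N$. Lemma~\ref{lem:encode} gives the subcode and its encoder, and (i) gives the decoder.
\end{proof}

Over larger fields the base curve can be made logarithmically small. The constant field extension in the next example follows \cite{CG24}.

\begin{example}\label{ex:polylog}
Let $q=2^{4j}$ with $j\ge2$, and let $\kappa=\sqrt q$. By \cite{GS95}, there are function fields $F_0/\F_\kappa$ of genus $g\to\infty$ with $(q^{1/4}-1+o(1))g$ rational places. Let $D$ be the sum of $2g$ of these places, and let $\cV$ be a complement of the constants in $\cL_{F_0}(D)$. Every nonzero element of $\cV$ has a simple pole.

Over $F=kF_0$, adjoin the roots of $Y^2+Y=v$ for $v\in\cV$. The resulting field $E$ has degree $m=\kappa^g$ over $F$. The remaining rational places of $F_0$ split completely in $E/F$, because elements of $\F_\kappa$ have trace zero from $k$. By \eqref{eq:cond} with $\mathfrak f=2D$, we have $g(E)\le3mg$. Also $n=O(g)=O(\log N)$.

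Main Theorem~\ref{main:general} now gives codes with
\[R+\delta\ge1-\frac3{q^{1/4}-3}-o(1)\]
that are decoded from any $N-\deg G-N/\log N$ erasures in time $N(\log N)^{O(1)}$. They exceed the GV bound on an interval when $q\ge2^{28}$.
\end{example}

\end{document}
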